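\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nn}[1]{\Vert #1 \Vert}

\begin{document}

\title{A short proof of existence and nonlinear stability
for steady states of the Schr\"odinger-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markowich, Rein, and Wolansky proved that steady states of the
repulsive Schr\"odinger-Poisson system with a decreasing equation of
state are nonlinearly stable, and they obtained such states by
maximizing a dual functional. We derive both results from one identity,
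whose remainder is a double series of non-negative numbers. The sign of
the remainder gives stability, as well as concavity and coercivity of
the dual functional. An elementary upper bound for it shows that the
maximizer is a steady state. We use no trace inequalities, no
differentiation formulas for functions of operators, and no continuity
properties of the particle density. The equation of state need not be
differentiable and may have a cut-off.
\end{abstract}

\section{Introduction}

In the mean-field description, quantum particles which repel each other
electrostatically and are confined to a bounded, smooth domain
$\Omega\subset\R^3$ obey the Schr\"odinger-Poisson system
\begin{gather}
i\,\partial_t\psi_k=-\Delta\psi_k+V\psi_k,\quad k\in\N, \label{schr}\\
-\Delta V=\sum_k\lambda_k|\psi_k|^2, \label{poi}\\
\psi_k=0,\quad V=0\quad\mbox{on }\partial\Omega. \label{bc}
\end{gather}
The wave functions $\psi_k$ form an orthonormal basis of $L^2(\Omega)$,
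and the occupation numbers $\lambda_k\geq0$ do not depend on time. In
the steady states of interest, the $\psi_k$ are eigenfunctions of
$-\Delta+V$, and each $\lambda_k$ is a given decreasing function $f$ of
the corresponding eigenvalue.

{\sc Markowich}, {\sc Rein}, and {\sc Wolansky} \cite{MRW} proved two
theorems about these states. The first asserts nonlinear stability, with
an energy-Casimir functional $\cH_C$ as Lyapunov function. The second
produces a steady state of any prescribed charge as the unique maximizer
of a concave functional $\Phi$ of the potential and the Fermi level. A
variational principle of this kind goes back to {\sc Nier} \cite{N}. The
proofs in \cite{MRW}, which were adapted to other models in
\cite{ACV,CU}, rest on Jensen's inequality for spectral measures, a
ground state estimate, and the Euler-Lagrange equation of $\Phi$.

The last step is the delicate one. It requires the derivative of a trace
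$\Tr F(-\Delta+V)$ with respect to $V$, where $F'=-f$ is merely
continuous, and the formula for this derivative is used in \cite{MRW}
without proof. {\sc Kaiser}, {\sc Neidhardt}, and {\sc Rehberg}
\cite{KNR1} established such a formula by means of double operator
integrals. One can instead work with the map from the potential to the
particle density, whose monotonicity has an elementary proof
\cite{KNR2}. The most elementary complete existence proof known to us,
due to {\sc Bach}, {\sc ter Elst}, and {\sc Rehberg} \cite{BER}, takes
this route. It combines monotonicity with Hilbert-Schmidt estimates for
resolvents, local Lipschitz continuity of the density map, and a
contraction argument. It allows rough domains and coefficients, but
requires $f$ to be positive and differentiable, with a decaying
derivative. For the direct minimization of free energies in related
models we refer to \cite{DFL,DFLP}.

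Here we prove both theorems of \cite{MRW} under their original
hypotheses, using two short lemmas. Lemma~\ref{identity} is an identity
which yields stability and shows that at every point the graph of $\Phi$
is touched from above by an explicit concave quadratic function.
Lemma~\ref{tangent} says that the gap between the two vanishes to first
order. What we need to know about $\Phi$ can then be read off from
quadratic functions. In particular, one variation along a single segment
gives the Poisson equation and the charge constraint together. One
assertion of \cite{MRW} has to be amended: if $f$ has a cut-off, then
$\Phi$ is affine on certain half-lines, so it is not strictly concave
there. Theorem~\ref{existence} identifies the exceptions exactly, and
the maximizer is still unique.

Several ingredients are borrowed. The quadratic functions $\cG$ and the
relation $\Phi=\min\cG$ appear in \cite[Sect.~4]{MRW}, where they serve
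as motivation only. Averaging a scalar inequality over the squared
overlaps of two bases is the classical way to prove Klein's inequality,
cf.\ \cite{W}; see also \cite{KNR2}. Parseval's identity is used as in
(\ref{moments}) below in \cite[Sect.~2]{BER}, and differentiating a
minimum through the function which attains it is the familiar envelope
argument. What we add is the estimate in Lemma~\ref{tangent} and the
reduction of both theorems to one remainder.

Section~2 fixes the setting. The identity and the stability theorem are
proved in Section~3, the remainder is estimated in Section~4, and the
steady states are constructed in Section~5.

\section{Preliminaries}

We write $\nn{\cdot}_p$ for the norm of $L^p(\Omega)$; potentials are
real-valued. The state space $\cS$ consists of all pairs
$(\psi,\lambda)$ in which
$\psi=(\psi_k)\subset H^2(\Omega)\cap H^1_0(\Omega)$ is an orthonormal
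basis of $L^2(\Omega)$, $\lambda=(\lambda_k)\in l^1$ is non-negative,
and $\sum_k\lambda_k\nn{\Delta\psi_k}_2^2<\infty$. By Sobolev's
inequality the density $\sum_k\lambda_k|\psi_k|^2$ of such a state lies
in $L^2(\Omega)$. The solution
$V_{\psi,\lambda}\in H^2(\Omega)\cap H^1_0(\Omega)$ of (\ref{poi}) is
non-negative by the maximum principle, and
\begin{equation}\label{weak}
\sum_k\lambda_k\int V|\psi_k|^2
=\int\nabla V_{\psi,\lambda}\cdot\nabla V,\qquad V\in H^1_0(\Omega).
\end{equation}
As in \cite{MRW}, we take the initial value problem as known: each datum
in $\cS$ launches a unique global strong solution of
(\ref{schr})--(\ref{bc}), which stays in $\cS$ and conserves the energy
\[
\cH(\psi,\lambda):=\sum_k\lambda_k\nn{\nabla\psi_k}_2^2
+\frac12\nn{\nabla V_{\psi,\lambda}}_2^2,
\]
cf.\ \cite{BM}.

A continuous function $f:\R\to\R$ belongs to the {\em Casimir class}
$\cC$ if, for some $s_0\in\,]0,\infty]$ and $\epsilon,C>0$,
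\begin{itemize}
\item[(i)] $f(s)>0$ for $s<s_0$ and $f(s)=0$ for $s\geq s_0$,
\item[(ii)] $f$ decreases strictly on $]-\infty,s_0[$, and
$f(s)\to\infty$ as $s\to-\infty$,
\item[(iii)] $f(s)\leq C(1+s)^{-7/2-\epsilon}$ for $s\geq0$.
\end{itemize}
Given $f\in\cC$, put
\[
F(s):=\int_s^\infty f(r)\,dr,\qquad
F^\ast(r):=\sup_{s\in\R}\,(rs-F(s)).
\]
The energy-Casimir functional
\[
\cH_C(\psi,\lambda):=\sum_kF^\ast(-\lambda_k)+\cH(\psi,\lambda)
\]
is conserved, since $\lambda$ is constant in time. The function
$l\mapsto F^\ast(-l)$ is finite and convex on $[0,\infty[$ and vanishes
at $0$. Hence $F^\ast(-\lambda_k)\leq C(\lambda)\lambda_k$ and
$\cH_C<\infty$; Lemma~\ref{identity} will show that $\cH_C>-\infty$.

By the definition of $F^\ast$,
\begin{equation}\label{lower}
d(l,b):=F^\ast(-l)+lb+F(b)\geq0,\qquad l\geq0,\ b\in\R.
\end{equation}
Since $F$ is convex with $F'=-f$, the supremum defining $F^\ast(-f(a))$
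is attained at $s=a$. Therefore
\begin{equation}\label{upper}
d(f(a),b)=\int_a^b(f(a)-f(s))\,ds\leq|a-b|\,|f(a)-f(b)|,
\qquad a,b\in\R.
\end{equation}

Potentials and Fermi levels will range over the closed convex set
\[
X:=\{(V,\sigma)\in H^1_0(\Omega)\times\R\mid V\geq0\}.
\]
For $(V,\sigma)\in X$ the operator $-\Delta+V$ is self-adjoint on
$H^2(\Omega)\cap H^1_0(\Omega)$ and has an orthonormal basis of
eigenfunctions $\phi=(\phi_j)$ with eigenvalues $\mu_j$. The $j$th
eigenvalue of the Dirichlet Laplacian is at least $c\,j^{2/3}$ with
$c=c(\Omega)>0$, cf.\ \cite{LY}, and $V\geq0$ can only raise it. Thus
\begin{equation}\label{weyl}
\mu_j\geq c,\qquad \sum_j\mu_j^{-q}\leq C(q,\Omega)\quad\mbox{for }q>3/2.
\end{equation}
Moreover $\nn{\nabla\phi_j}_2^2\leq\mu_j$, so the inequalities of
H\"older and Sobolev give
\begin{equation}\label{sob}
\nn{U\phi_j}_2\leq C\nn{U}_3\,\mu_j^{1/2},\qquad U\in L^3(\Omega).
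\end{equation}
Finally, (iii) implies
\begin{equation}\label{decay}
f(\mu_j+\sigma)\leq C\mu_j^{-7/2-\epsilon},\qquad
F(\mu_j+\sigma)\leq C\mu_j^{-5/2-\epsilon}.
\end{equation}
All these constants are independent of $V$, and they are uniform in
$\sigma$ as long as $\sigma$ is bounded from below.

In particular, $\Tr F(-\Delta+V+\sigma)=\sum_jF(\mu_j+\sigma)$ is
finite. We call the pair $(\phi,(f(\mu_j+\sigma))_j)$, for any choice
and ordering of the eigenbasis, a {\em Gibbs state} of $(V,\sigma)$. It
belongs to $\cS$ by (\ref{weyl})--(\ref{decay}), because
$\nn{\Delta\phi_j}_2\leq\mu_j+\nn{V\phi_j}_2\leq C(V)\,\mu_j$.

A {\em steady state with equation of state} $f$ is a quadruple
$(\psi_0,\lambda_0,\mu_0,V_0)$ such that $(\psi_0,\lambda_0)\in\cS$ and
\[
(-\Delta+V_0)\psi_{0,k}=\mu_{0,k}\psi_{0,k},\qquad
\lambda_{0,k}=f(\mu_{0,k}),\qquad V_0=V_{\psi_0,\lambda_0}.
\]
In other words, it is a Gibbs state of $(V_0,0)$ which generates the
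potential $V_0$.

\section{Stability}

The first result is \cite[Thm.~1]{MRW}.

\begin{theorem}\label{stability}
Suppose that $(\psi_0,\lambda_0,\mu_0,V_0)$ is a steady state with
equation of state $f\in\cC$. Then every solution of
(\ref{schr})--(\ref{bc}) with $(\psi(0),\lambda)\in\cS$ satisfies
\[
\frac12\nn{\nabla V_{\psi(t),\lambda}-\nabla V_0}_2^2
\leq\cH_C(\psi(0),\lambda)-\cH_C(\psi_0,\lambda_0),\qquad t\geq0.
\]
\end{theorem}

To compare a state $(\psi,\lambda)\in\cS$ with a point $(V,\sigma)\in X$,
we take eigenfunctions $\phi_j$ and eigenvalues $\mu_j$ of $-\Delta+V$
as above and define
\[
D(\psi,\lambda,V,\sigma):=\sum_{k,j}p_{kj}\,d(\lambda_k,\mu_j+\sigma),
\qquad p_{kj}:=|\langle\psi_k,\phi_j\rangle|^2.
\]

\begin{lemma}\label{identity}
We have $D\geq0$, with equality if $(\psi,\lambda)$ is a Gibbs state of
$(V,\sigma)$, and
\begin{equation}\label{id}
\begin{split}
&D+\frac12\nn{\nabla V_{\psi,\lambda}-\nabla V}_2^2\\
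&\qquad=\cH_C(\psi,\lambda)+\sigma\sum_k\lambda_k
+\frac12\nn{\nabla V}_2^2+\Tr F(-\Delta+V+\sigma).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The terms of $D$ are non-negative by (\ref{lower}). For a Gibbs state,
$p_{kj}\neq0$ forces $\psi_k$ to have the eigenvalue $\mu_j$, so all
terms vanish by (\ref{upper}). In general, Parseval's identity gives
\[
\sum_jp_{kj}=\sum_kp_{kj}=1,\qquad
\sum_jp_{kj}\mu_j=\nn{\nabla\psi_k}_2^2+\int V|\psi_k|^2.
\]
We sum the three terms of $d$ separately; the second and the third give
absolutely convergent series. With (\ref{weak}) we obtain
\[
D=\sum_kF^\ast(-\lambda_k)
+\sum_k\lambda_k\bigl(\nn{\nabla\psi_k}_2^2+\sigma\bigr)
+\int\nabla V_{\psi,\lambda}\cdot\nabla V+\sum_jF(\mu_j+\sigma).
\]
Now add $\frac12\nn{\nabla V_{\psi,\lambda}-\nabla V}_2^2$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Take $(V,\sigma)=(V_0,0)$ in (\ref{id}). The left hand side differs from
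$\cH_C(\psi,\lambda)$ by a constant and vanishes at
$(\psi_0,\lambda_0)$, so it equals
$\cH_C(\psi,\lambda)-\cH_C(\psi_0,\lambda_0)$. Since $D\geq0$ and
$\cH_C$ is conserved, the theorem follows.
\end{proof}

\section{The dual functional}

Fix $f\in\cC$ and a total charge $\Lambda>0$. For $(V,\sigma)\in X$ and
$(\psi,\lambda)\in\cS$ let
\begin{align*}
\Phi(V,\sigma)&:=-\frac12\nn{\nabla V}_2^2
-\Tr F(-\Delta+V+\sigma)-\sigma\Lambda,\\
\cG_{\psi,\lambda}(V,\sigma)&:=\cH_C(\psi,\lambda)
+\sigma\Bigl(\sum_k\lambda_k-\Lambda\Bigr)
-\frac12\nn{\nabla V_{\psi,\lambda}-\nabla V}_2^2.
\end{align*}
In this notation Lemma~\ref{identity} reads
\begin{equation}\label{envelope}
\Phi(V,\sigma)=\cG_{\psi,\lambda}(V,\sigma)-D(\psi,\lambda,V,\sigma)
\leq\cG_{\psi,\lambda}(V,\sigma),
\end{equation}
with equality if $(\psi,\lambda)$ is a Gibbs state of $(V,\sigma)$. We
show that the two graphs are tangent at such a point of contact.

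\begin{lemma}\label{tangent}
Let $(\psi,\lambda)$ be a Gibbs state of $(V_0,\sigma_0)\in X$. Then,
for $(V,\sigma)\in X$,
\[
D(\psi,\lambda,V,\sigma)=o(\delta)\quad\mbox{as}\quad
\delta:=\nn{\nabla V-\nabla V_0}_2+|\sigma-\sigma_0|\to0.
\]
\end{lemma}

\begin{proof}
Let $\delta\leq1$; the constants below do not depend on $(V,\sigma)$.
Write $(-\Delta+V_0)\psi_k=\nu_k\psi_k$ and
\[
a_k:=\nu_k+\sigma_0,\qquad b_j:=\mu_j+\sigma,\qquad
U:=V-V_0+\sigma-\sigma_0,
\]
so that $\lambda_k=f(a_k)$ and $\nn{U}_3\leq C\delta$. The two
eigenvalue equations give
$\langle U\psi_k,\phi_j\rangle=(b_j-a_k)\langle\psi_k,\phi_j\rangle$.
By Parseval's identity and (\ref{sob}),
\begin{equation}\label{moments}
\begin{split}
\sum_jp_{kj}|a_k-b_j|^2&=\nn{U\psi_k}_2^2\leq C\delta^2\nu_k,\\
\sum_kp_{kj}|a_k-b_j|^2&=\nn{U\phi_j}_2^2\leq C\delta^2\mu_j.
\end{split}
\end{equation}
By the Cauchy-Schwarz inequality and $\nu_k,\mu_j\geq c$, the same sums
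with $|a_k-b_j|$ in place of its square are at most $C\delta\nu_k$ and
$C\delta\mu_j$, respectively.

All $a_k$ and $b_j$ lie in $[\sigma_0-1,\infty[$, where $f$ is bounded
and uniformly continuous. Hence for each $\eta>0$ there is $C_\eta$ with
\[
|f(a_k)-f(b_j)|^{1/7}\leq\eta+C_\eta|a_k-b_j|.
\]
On the other hand, by (\ref{decay}),
\[
|f(a_k)-f(b_j)|^{6/7}\leq f(a_k)^{6/7}+f(b_j)^{6/7}
\leq C(\nu_k^{-3}+\mu_j^{-3}).
\]
Inserting the product of these two bounds into (\ref{upper}) yields
\begin{align*}
D&\leq C\sum_{k,j}p_{kj}\bigl(\eta|a_k-b_j|+C_\eta|a_k-b_j|^2\bigr)
\bigl(\nu_k^{-3}+\mu_j^{-3}\bigr)\\
&\leq C(\eta\delta+C_\eta\delta^2)
\Bigl(\sum_k\nu_k^{-2}+\sum_j\mu_j^{-2}\Bigr),
\end{align*}
where the terms with $\nu_k^{-3}$ were summed first over $j$, and those
with $\mu_j^{-3}$ first over $k$. By (\ref{weyl}) the last factor is
bounded independently of $V$. Thus
$\limsup_{\delta\to0}D/\delta\leq C\eta$ with $C$ independent of $\eta$,
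and $\eta>0$ was arbitrary.
\end{proof}

\section{Existence of steady states}

The second result is \cite[Thm.~2]{MRW}, with the amendment explained in
Remark~\ref{amend}.

\begin{theorem}\label{existence}
For every $f\in\cC$ and $\Lambda>0$ the following holds.
\begin{itemize}
\item[{\rm(a)}]
$\Phi$ is continuous and concave on $X$. The concavity inequality
between distinct points $(V_1,\sigma_1)$ and $(V_2,\sigma_2)$ is strict,
unless $V_1=V_2$ and the trace term vanishes at both points. In
particular, $\Phi$ is strictly concave if $s_0=\infty$.
\item[{\rm(b)}]
$\Phi$ is bounded from above and coercive; more precisely,
\[
\Phi(V,\sigma)\leq C-\frac14\nn{\nabla V}_2^2-\Lambda|\sigma|.
\]
\item[{\rm(c)}]
$\Phi$ has exactly one maximizer $(V_0,\sigma_0)\in X$. Let $\psi_0$ be
any orthonormal eigenbasis of $-\Delta+V_0$, with eigenvalues
$\mu_{0,k}$, and let $\lambda_{0,k}:=f(\mu_{0,k}+\sigma_0)$. Then
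$(\psi_0,\lambda_0)\in\cS$, $\sum_k\lambda_{0,k}=\Lambda$, and
$(\psi_0,\lambda_0,\mu_0,V_0)$ is a steady state with equation of state
$f(\cdot+\sigma_0)\in\cC$.
\end{itemize}
\end{theorem}

\begin{proof}
{\em Continuity and concavity:}
Each $\cG_{\psi,\lambda}$ is continuous, so $\Phi$ is continuous by
(\ref{envelope}) and Lemma~\ref{tangent}. Let
$z_i=(V_i,\sigma_i)\in X$, $i=1,2$, be distinct, let $0<\alpha<1$, and
let $(\psi,\lambda)$ be a Gibbs state of $z=\alpha z_1+(1-\alpha)z_2$.
By (\ref{envelope}),
\begin{align*}
\Phi(z)=\cG_{\psi,\lambda}(z)
&\geq\alpha\,\cG_{\psi,\lambda}(z_1)+(1-\alpha)\,\cG_{\psi,\lambda}(z_2)\\
&\geq\alpha\,\Phi(z_1)+(1-\alpha)\,\Phi(z_2),
\end{align*}
and the first inequality is strict if $V_1\neq V_2$. If $V_1=V_2$ and,
say, $\sigma_1<\sigma_2$, then along the segment $-\Phi$ is an affine
function plus the sum of the convex functions
$\sigma\mapsto F(\mu_j+\sigma)$. Unless the trace term vanishes at both
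ends, some $j$ has $\mu_j+\sigma_1<s_0$. By (ii) the corresponding
function is not affine on $[\sigma_1,\sigma_2]$, so it lies strictly
below its chord. This proves (a).

\smallskip\noindent
{\em Coercivity:}
Let $\psi$ be an eigenbasis of $-\Delta$, and apply (\ref{envelope})
with $\lambda=(2\Lambda,0,0,\ldots)$ and with $\lambda=0$. This gives
$\Phi(V,\sigma)\leq C-\frac14\nn{\nabla V}_2^2\pm\Lambda\sigma$ for both
signs, which is (b).

\smallskip\noindent
{\em The maximizer:}
By (a) and (b), the superlevel sets of $\Phi$ are closed, convex, and
bounded in $H^1_0(\Omega)\times\R$, hence weakly compact. So a maximizer
$(V_0,\sigma_0)$ exists. Two distinct maximizers would have to be in the
exceptional case of (a), but there the values of $\Phi$ differ by
$\Lambda|\sigma_1-\sigma_2|>0$.

\smallskip\noindent
{\em The maximizer yields a steady state:}
The pair $(\psi_0,\lambda_0)$ is a Gibbs state of $(V_0,\sigma_0)$, so
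it lies in $\cS$. Consider the defects in the Poisson equation and in
the charge,
\[
W:=V_{\psi_0,\lambda_0}-V_0,\qquad\tau:=\sum_k\lambda_{0,k}-\Lambda.
\]
For $0\leq t\leq1$ the point $z_t:=(V_0+tW,\sigma_0+t\tau)$ belongs to
$X$, because $V_0$ and $V_{\psi_0,\lambda_0}$ are both non-negative. By
(\ref{envelope}) and Lemma~\ref{tangent}, as $t\downarrow0$,
\begin{align*}
0\geq\Phi(z_t)-\Phi(z_0)
&=\cG_{\psi_0,\lambda_0}(z_t)-\cG_{\psi_0,\lambda_0}(z_0)+o(t)\\
&=t\,\bigl(\tau^2+\nn{\nabla W}_2^2\bigr)+o(t).
\end{align*}
Hence $\tau=0$ and $W=0$. Finally, since $\Lambda>0$, some
$\lambda_{0,k}$ is positive. So the cut-off level of $f(\cdot+\sigma_0)$
satisfies $s_0-\sigma_0>\mu_{0,k}>0$, and this function belongs to $\cC$.
\end{proof}

Theorem~\ref{stability}, with $f(\cdot+\sigma_0)$ in place of $f$, now
shows that this steady state is nonlinearly stable.

\begin{remark}\label{amend}
In \cite[Thm.~2]{MRW} strict concavity is asserted for all $f\in\cC$.
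The exception in (a) cannot be removed: if $s_0<\infty$, then
$\Phi(V,\sigma)=-\frac12\nn{\nabla V}_2^2-\sigma\Lambda$ for
$\sigma\geq s_0-\min_j\mu_j$, and this is affine in $\sigma$. All other
assertions of that theorem are contained in Theorem~\ref{existence}.
\end{remark}

\begin{remark}
Let $(\psi,\lambda,\mu,V)$ be any steady state of charge $\Lambda$ with
$\lambda_k=f(\mu_k+\sigma)$ for some $\sigma\in\R$. Then
$\cG_{\psi,\lambda}$ attains its maximum $\cH_C(\psi,\lambda)$ at
$(V,\sigma)$, where it touches $\Phi$ from above. Therefore
$(V,\sigma)=(V_0,\sigma_0)$ and $\max\Phi=\cH_C(\psi,\lambda)$. In
particular, $f$ and $\Lambda$ determine the steady state up to the
choice of the eigenbasis.
\end{remark}

\end{document}
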